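\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Comparative Statics for the Elasticity of Intertemporal Substitution without Concavity or Homotheticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Flynn, Schmidt, and Toda (2023) sign the consumption response to news by comparing with one the product of the elasticity of intertemporal substitution (EIS) and the relative elasticity of the marginal value of wealth (REMV). They assume a smooth, concave continuation value and interior choices. We show that the rule holds for almost every saver without these assumptions, and we express the size of the response through the marginal propensity to consume. We then determine what primitives imply about the REMV under income risk. With Epstein-Zin preferences we find its sharp range for a transitory return shock: saving always rises if and only if the EIS is at least one and relative risk aversion is at most one. Finally, we characterize the Kreps-Porteus preferences under which every increase in returns raises saving. If the aggregator is concave, only discounted expected utility with relative risk aversion at most one qualifies.
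\end{abstract}

\section{Introduction}

The recursive preferences of \citet{KP} and \citet{EZ} separate risk aversion from the elasticity of intertemporal substitution (EIS). In homothetic models the EIS alone decides whether good news about investment opportunities raises or lowers saving. Much of the asset pricing literature, including \citet{BY}, depends on its being larger than one.

\citet{FST}, henceforth FST, extend this logic beyond homothetic models. Their main theorem states that
\begin{equation}\label{eq:FST}
\sgn(\partial c/\partial\alpha)=\sgn(1-\varepsilon\psi),
\end{equation}
where $\alpha$ indexes good news, $\psi$ is the EIS, and $\varepsilon$ is the relative elasticity of the marginal value of wealth (REMV).\footnote{References to numbered statements in FST follow arXiv:2201.10673.} Two things limit its reach. It requires interior choices and a concave, twice continuously differentiable continuation value, which discrete portfolio choices and borrowing constraints can destroy. Moreover, the REMV is endogenous, so outside the homothetic case \eqref{eq:FST} does not say which preferences produce which sign.

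This paper addresses both limits through three main results. First, Theorem \ref{thm:sign} removes concavity and global smoothness. With a homogeneous aggregator, it gives
\[
\frac{\partial c}{\partial\alpha}=(1-\text{MPC})\,c\,\frac{\partial\log v}{\partial\alpha}\,(1-\varepsilon\psi),
\]
where $v$ is the continuation value and MPC is the marginal propensity to consume. In finite models with smooth primitives, the formula holds and $\text{MPC}<1$ at almost every point where the agent saves. The theorem also covers non-homogeneous aggregators, for which it identifies the preference parameter that must play the role of the EIS.

Second, Theorem \ref{thm:bounds} bounds the REMV. Consider an Epstein-Zin agent with relative risk aversion $\gamma$, income risk, borrowing constraints, and a convex portfolio set. For a transitory shock to returns,
\[
1+\bigl(1-\max\{\gamma,1/\psi\}\bigr)h\le\varepsilon\le1+h,
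\]
where $h$ is the ratio of the shadow value of future income to saving. The bounds hold at every horizon and neither can be improved. Saving therefore rises in every such problem if and only if $\gamma\le1\le\psi$.

Third, Theorem \ref{thm:char} eliminates the REMV. It gives three inequalities on Kreps-Porteus preferences that are necessary and sufficient for every increase in returns to raise saving in every income fluctuation problem. With a concave aggregator they force discounted expected utility. In particular, when an Epstein-Zin agent has $\gamma\ne1/\psi$, good news can move her consumption either way, whatever her EIS.

The intuition for the last two results is that news also changes how the agent weights future states. If saving matters equally in all states, the weights do not affect the incentive to save. With labor income, saving matters most where income is low. News that shifts weight away from those states weakens the precautionary motive, and this effect can dominate intertemporal substitution.

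\paragraph{Related Literature.} The framework and the REMV are due to FST. Their Theorem 2 dispenses with concavity, but it imposes a global supermodularity condition and is only sufficient. Our proof of Theorem \ref{thm:sign} uses monotonicity arguments from \citet{DN}, \citet{MS}, and \citet{ES}. Formulas in terms of the MPC appear in \citet{Auclert} and \citet{FOW}. \citet{AT} use semiconvexity to obtain regularity in a concave continuous-time Epstein-Zin model.

For additive utility, \citet{LL}, \citet{Light}, and \citet{AHLLM} show that higher interest rates raise saving when relative risk aversion is at most one, and \citet{RP} studies the opposite case. The additive case of sufficiency in Theorem \ref{thm:char} is essentially their result. To our knowledge, the recursive case, the converse, and the bounds in Theorem \ref{thm:bounds} are new. \citet{Selden} and \citet{KW} study saving under risk with two-period recursive preferences. \citet{MSW} show that the reweighting of states can make saving fall with risk sensitivity; our counterexamples use the same channel for shocks to returns and income. Theorem \ref{thm:char} is close in spirit to the necessity result of \citet{Toda} for concave consumption functions. It differs from \citet{BKL}, who characterize monotonicity of recursive preferences themselves.

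\paragraph{Outline.} Section \ref{sec:example} gives an example. Section \ref{sec:model} presents the model and the general sign rule. Section \ref{sec:apps} studies the REMV under income risk. Section \ref{sec:id} discusses identification, and Section \ref{sec:conc} concludes.

\section{Risk Aversion and the REMV: A Two-Period Example}\label{sec:example}

An agent with wealth $w$ saves $s$ at the gross rate $R$ and consumes $Rs+Y$ tomorrow, where $Y\ge0$ takes finitely many values. She maximizes $f(w-s,v)$, where
\begin{equation}\label{eq:CES}
f(c,v)=\bigl((1-\beta)c^{\rho}+\beta v^{\rho}\bigr)^{1/\rho},\qquad \rho=1-1/\psi,
\end{equation}
and $v=(\E(Rs+Y)^{1-\gamma})^{1/(1-\gamma)}$. Here $0<\beta<1$ and $\gamma,\psi>0$, and a power mean of order zero is the geometric mean. Let $z=Rs/(Rs+Y)$ be the share of tomorrow's consumption financed by saving. Let $\pi$ be the probability measure with density proportional to $(Rs+Y)^{1-\gamma}$, and set $\eta=\E_\pi z$.

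\begin{prop}\label{prop:two}
At an interior optimum, $\sgn(\partial c/\partial R)=\sgn(1-\varepsilon\psi)$, where
\[
\varepsilon=\frac1\eta\left(1-\gamma\frac{\Var_\pi z}{\eta}\right).
\]
\end{prop}
\begin{proof}See Appendix \ref{app:two}.\end{proof}

Without risk, $\varepsilon=1/\eta\ge1$, as in the example of FST. Risk lowers $\varepsilon$ in proportion to $\gamma$. Take $\psi=3/2$, $\gamma=10$, and $R=1$, and choose $w$ so that $s=1$. If $Y=1$ for sure, then $\varepsilon\psi=3$ and a higher rate lowers consumption. If instead $Y=0$ with probability $1/513$ and $Y=1$ otherwise, then $\pi$ weights the two states equally. Now $\varepsilon\psi=1/3$ and a higher rate \emph{raises} consumption.

\section{Model and Main Results}\label{sec:model}

\subsection{Model Primitives}

As in FST, we summarize the future by a continuation value $v(s,\alpha)$, where $s\ge0$ is saving and $\alpha$ lies in an open interval. The agent solves
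\begin{equation}\label{eq:problem}
V(w,\alpha)=\max_{0\le s\le w}f\bigl(w-s,v(s,\alpha)\bigr),\qquad w>0.
\end{equation}
In a dynamic model, $v$ is the certainty equivalent of next period's value function, maximized over portfolios.

The aggregator $f:\R_+^2\to\R_+$ is continuous. On $\R_{++}^2$ it is $C^2$ with $f_c,f_v>0$. The function $v\ge0$ is continuous, strictly increasing in $s$, and nondecreasing in $\alpha$. We assume that consumption and continuation value are positive at every optimum; zero saving is allowed. Write $s(w,\alpha)$ for the largest optimal saving and $c(w,\alpha)=w-s(w,\alpha)$, so that $c_w$ is the MPC.

\begin{defn}\label{def:eis}
Let $M=f_c/f_v$. Define the \emph{EIS} $\psi$ and the companion elasticity $\chi$ by
\[
\frac1\psi=\frac{\partial\log M}{\partial\log v},\qquad \frac1\chi=-\frac{\partial\log M}{\partial\log c}.
\]
The aggregator is \emph{normal} if both derivatives are positive everywhere. Where $v_s,v_\alpha>0$, the \emph{REMV} is $\varepsilon=(v_{s\alpha}/v_s)/(v_\alpha/v)$.
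\end{defn}

Normality says that $c$ and $v$ are normal goods, and it implies strict quasi-concavity. If $f$ is homogeneous of degree one, then $\psi=\chi$ is the EIS of FST, and normality is their condition $f_{cv}>0$.

\begin{rem}[Non-homogeneous aggregators]
FST's general definition of the EIS differentiates along the optimal response. Without homogeneity, it depends on the shock and on $c_\alpha$ itself. The Hicksian elasticity in their two-period section depends only on preferences, but it does not sign the response. For $f=ve^{2\sqrt c}$ and $v=e^\alpha s$, the Hicksian elasticity exceeds one and $\varepsilon=1$. Yet the first-order condition $s=\sqrt c$ does not involve $\alpha$. Definition \ref{def:eis} gives $\psi=1$ here, as it should.
\end{rem}

We call $v$ \emph{twice differentiable} at a point if it has a second-order Taylor expansion there. We call it \emph{locally semiconvex} if, near each point with $s>0$, adding a quadratic makes it convex in $(s,\alpha)$. Lemma \ref{lem:semi} in Appendix \ref{app:semi} shows that finite dynamic models with smooth primitives have this property. It allows borrowing constraints and arbitrary compact portfolio sets.

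\subsection{Main Results: The Sign and Size of the Response}

\begin{thm}\label{thm:sign}
Let $f$ be normal.
\begin{enumerate}
\item Suppose that the optimum at $(w,\alpha)$ is unique and interior, $v$ is $C^2$ near it, $v_\alpha>0$, and $\varepsilon\psi\ne1$. Then for all $\alpha'$ close to $\alpha$,
\[
\sgn\bigl(c(w,\alpha')-c(w,\alpha)\bigr)=\sgn(\alpha'-\alpha)\,\sgn(1-\varepsilon\psi).
\]
\item Suppose that $v$ is twice differentiable almost everywhere. At almost every $(w,\alpha)$, the optimum is unique and $c_w$ exists and is at most one. At almost every $(w,\alpha)$ with $c_w<1$, the optimum is interior, $v$ is twice differentiable there, $c$ is differentiable, and
\begin{equation}\label{eq:main}
c_\alpha=(1-c_w)\,\chi c\left(\frac{v_\alpha}{\psi v}-\frac{v_{s\alpha}}{v_s}\right).
\end{equation}
When $v_\alpha>0$, the last factor equals $\frac{v_\alpha}{\psi v}(1-\varepsilon\psi)$, so \eqref{eq:FST} holds.
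\item If $v$ is locally semiconvex, then part (2) applies, and $c_w<1$ at almost every $(w,\alpha)$ with an interior optimum.
\item If $v$ is $C^2$ and concave in $s$, then $c_w<1$ and \eqref{eq:main} hold at every interior optimum.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:sign}.\end{proof}

For homogeneous $f$, part (4) gives Theorem 1 of FST. The other parts need no concavity. The reason is that saving is monotone in wealth, and so has a finite derivative almost everywhere. A finite derivative forces a strict second-order condition. The curvature of $v$ then affects $c_\alpha$ only through the MPC.

\begin{rem}[The exceptions are necessary]
Let $f$ be given by \eqref{eq:CES}. If $v=\min\{2s,s+\alpha\}$ with $\alpha>0$, the agent chooses the kink $s=\alpha$ on an open set of $(w,\alpha)$. There $c_w=1$ and $c_\alpha=-1$, so the proviso $c_w<1$ cannot be dropped.

Next let $\psi<1$ and $v=\max\{g_0(\alpha)s,\,g_1(\alpha)(s-1)\}$, with $g_1>g_0>0$ and $g_0',g_1'>0$. At one wealth level both branches are optimal, and $\varepsilon\psi=\psi<1$ on each. If $g_1$ grows fast enough, the agent switches to the high-saving branch as $\alpha$ rises, and consumption jumps down. So ties must be excluded.
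\end{rem}

\subsection{Discrete Shocks under Homogeneous Aggregators}

Kinks and jumps can be covered by measuring the REMV on $V$ instead of $v$. The next result is an elementary consequence of the envelope theorem and needs no further assumption on $v$. Let $\Delta$ denote the change from $\alpha_0$ to $\alpha_1$.

\begin{prop}\label{prop:discrete}
Let $f$ be normal and homogeneous of degree one. For all but countably many $w$,
\[
\Delta\log c=\Delta\log V-\bar\psi\,\Delta\log V_w,
\]
where $\bar\psi$ is the EIS at some ratio $v/c$ between the two optimal ratios. If $\Delta V>0$, then $\sgn\Delta c=\sgn(1-\bar\varepsilon\bar\psi)$ with $\bar\varepsilon=\Delta\log V_w/\Delta\log V$.
\end{prop}
\begin{proof}See Appendix \ref{app:discrete}.\end{proof}

\section{Applications: The REMV under Income Risk}\label{sec:apps}

Dates are $0,\dots,T$, and uncertainty is a finite event tree whose branches have positive probability. The agent cannot borrow, and $V_T(w)=w$. We study consumption at date $0$.

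\subsection{Transitory Shocks to Returns}

At each node the aggregator is \eqref{eq:CES} with EIS $\psi_t$, and the certainty equivalent is the power mean of order $1-\gamma_t$. All preference parameters may depend on the node. Wealth evolves as
\[
w_{t+1}=R_{t+1}(\theta_t)s_t+Y_{t+1},\qquad Y_{t+1}\ge0,
\]
where $\theta_t$ lies in a compact set and returns are positive and continuous in $\theta_t$. The problem is \emph{convex} if the set of attainable return vectors is convex at each node.

A \emph{transitory shock} multiplies all date-1 returns by $e^\alpha$, so that $v(s,\alpha)=\bar v(e^\alpha s)$. Define
\[
h=\frac{v}{sv_s}-1.
\]
Since $v$ is homogeneous of degree one in saving and income jointly, $hs$ is the shadow value of future income.

\begin{thm}\label{thm:bounds}
Suppose that $a\ge\gamma_t$ for $t\ge0$ and $a\ge1/\psi_t$ for $t\ge1$, at every node. Then $v$ is twice differentiable almost everywhere. At every such point with $s>0$, we have $h\ge0$ and
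\begin{equation}\label{eq:lower}
\varepsilon\ge1+(1-a)h.
\end{equation}
If the problem is convex, then also $\varepsilon\le1+h$.

Both bounds are sharp. Fix constant $\gamma$ and $\psi$, and let $a=\max\{\gamma,1/\psi\}$. For every $h>0$ and every $\varepsilon$ strictly between the bounds, there are a discount factor and a problem with one riskless asset and $T\le2$ whose optimum is interior and has these values.
\end{thm}
\begin{proof}See Appendix \ref{app:bounds}.\end{proof}

The proof shows that the Bellman recursion preserves convexity of $V^{1-a}/(1-a)$ as a function of $w^{1-a}/(1-a)$. This caps the curvature of the value function at every horizon.

\begin{cor}\label{cor:trans}
Let $\gamma$ and $\psi$ be constant and $a=\max\{\gamma,1/\psi\}$.
\begin{enumerate}
\item Wherever $c_w<1$ and \eqref{eq:main} hold, $c_\alpha<0$ if $\psi[1+(1-a)h]>1$. In a convex problem, $c_\alpha>0$ if $\psi(1+h)<1$. If $1+(1-a)h<1/\psi<1+h$, both signs occur in convex problems.
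\item Every transitory increase in returns weakly lowers consumption, for all problems and discount factors, if and only if $\gamma\le1\le\psi$.
\end{enumerate}
\end{cor}
\begin{proof}See Appendix \ref{app:bounds}.\end{proof}

\begin{rem}[Bounding $h$ by primitives]
Suppose that the problem is convex and includes an asset with deterministic returns. Let $\bar H$ be the present value, at those returns, of the largest possible income at each future date. Let $gs$ be the continuation value without income. An agent with $\bar H$ in extra saving can replicate the income, so $gs\le v\le g(s+\bar H)$. Concavity and the first inequality give $v_s\ge g$. Hence $h\le\bar H/s$.
\end{rem}

\subsection{Arbitrary News about Returns and Income}

We now allow general stationary Kreps-Porteus preferences,
\[
U_t=f\bigl(c_t,\phi^{-1}(\E_t\phi(U_{t+1}))\bigr).
\]
We assume that $f$ is normal, $f_{cc}\le0$, $f(c,c)=c$, and $M(c,v)\to\infty$ as $c\to0$. The function $\phi$ is $C^2$ on $\R_{++}$ with $\phi'>0\ge\phi''$. Its relative risk aversion is $\gamma(v)=-v\phi''(v)/\phi'(v)$. Preferences are \emph{discounted expected utility} if, for some $\beta\in(0,1)$,
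\[
\phi(f(c,v))=(1-\beta)\phi(c)+\beta\phi(v).
\]

An \emph{income fluctuation problem} consists of a horizon, a tree, and a positive return and a positive income at each node after date $0$. There is a single asset.

\begin{defn}
Preferences are \emph{return-monotone} if, in every income fluctuation problem and at every wealth level, raising returns at any set of nodes weakly lowers date-0 consumption.
\end{defn}

\begin{thm}\label{thm:char}
\leavevmode
\begin{enumerate}
\item Preferences are return-monotone if and only if, at every $(c,v)\in\R_{++}^2$,
\begin{equation}\label{eq:cond}
\gamma(v)\ge\frac1\psi,\qquad
\gamma(f)\le\frac{ff_{cv}}{f_cf_v},\qquad
-\frac{cf_{cc}}{f_c}+\gamma(f)\frac{cf_c}{f}\le1.
\end{equation}
\item Suppose that $f$ is concave. Then preferences are return-monotone if and only if they are discounted expected utility with $\gamma(\cdot)\le1$.
\item Suppose that $f$ is concave and preferences are not discounted expected utility. Then an increase in returns strictly raises consumption in some problem with $T=3$ and strictly lowers it in another. The same is true of an increase in future income.
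\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:char}.\end{proof}

The first two inequalities in \eqref{eq:cond} concern news about the distant future in one of tomorrow's states. The first protects the incentive to save when saving pays little in that state, and the second when it pays a lot. The third says that the substitution effect of tomorrow's return dominates its income effect.

For Epstein-Zin preferences, $ff_{cv}/(f_cf_v)=1/\psi$, so return-monotonicity holds exactly when $\gamma=1/\psi\le1$. This is much narrower than the condition in Corollary \ref{cor:trans}. The counterexamples behind Theorem \ref{thm:char} use returns that vary across states. For Epstein-Zin preferences, the failure also occurs in the standard experiment with a constant riskless rate.

\begin{prop}\label{prop:perm}
Consider an infinitely lived Epstein-Zin agent with $\gamma\ne1/\psi$ who saves at a constant riskless rate $R=1$ and cannot borrow. For every $\beta$ close enough to one, there are a nonnegative finite-state Markov income process and a wealth level at which a small permanent increase in $R$ strictly raises consumption.
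\end{prop}
\begin{proof}See Appendix \ref{app:perm}.\end{proof}

\section{Implications for Identification of the EIS}\label{sec:id}

FST propose learning the sign of $\psi-1$ from the sign of consumption responses, and they caution that labor income can interfere. Our results measure this interference. With $\gamma=10$ and $\psi=3/2$, Corollary \ref{cor:trans} guarantees the homothetic sign for a transitory shock when $h<1/27$, and the guarantee fails for every larger $h$. For unrestricted news about returns, Theorem \ref{thm:char} shows that both signs are possible at every EIS once $\gamma\ne1/\psi$.

The size of the response is more informative than its sign.

\begin{cor}\label{cor:id}
Let $f$ be normal and $v(s,\alpha)=\bar v(e^\alpha s)$. At the points covered by parts (2) and (4) of Theorem \ref{thm:sign} with $c_w<1$,
\[
\chi=\frac{s\,c_w-c_\alpha}{c\,(1-c_w)}.
\]
If $f$ is homogeneous of degree one, the left side is the EIS.
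\end{cor}
\begin{proof}See Appendix \ref{app:id}.\end{proof}

This is the Slutsky equation that \citet{Auclert} uses with separable preferences. Here it holds with recursive preferences and nonconcave continuation values. Unlike the point identification formula of FST, it does not require a homothetic environment. The researcher needs consumption, saving, the MPC, and the response to a transitory return shock.

\section{Conclusion}\label{sec:conc}

The sign rule of FST holds for almost every saver in smooth finite models, with or without concavity. Under income risk, however, the REMV depends on risk aversion. We found its sharp range for transitory return shocks with Epstein-Zin preferences, and we characterized the Kreps-Porteus preferences for which higher returns always raise saving.

These characterizations range over all income processes, and narrower classes may admit more preferences. In particular, Proposition \ref{prop:perm} uses persistent income. We do not determine which Epstein-Zin parameters make saving increase with a permanent interest rate when income is independent over time.

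\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition \ref{prop:two}}\label{app:two}

If $v(s,\alpha)=\bar v(e^\alpha s)$, then $v_\alpha=sv_s$ and $v_{s\alpha}=v_s+sv_{ss}$. Hence
\begin{equation}\label{eq:eps}
\varepsilon=\frac{1-r}{\eta},\qquad\text{where}\quad \eta=\frac{sv_s}{v},\quad r=-\frac{sv_{ss}}{v_s}.
\end{equation}
In the example, take $\alpha=\log R$. Differentiation gives $sv_s/v=\E_\pi z$ and
\[
\frac{\partial\eta}{\partial\log s}=\E_\pi[z(1-z)]+(1-\gamma)\Var_\pi z=\eta(1-\eta)-\gamma\Var_\pi z.
\]
The left side also equals $\eta(1-r-\eta)$, so $r=\gamma\Var_\pi z/\eta$. Since $v$ is concave, Theorem \ref{thm:sign}(4) applies. \qed

\subsection{Proof of Theorem \ref{thm:sign}}\label{app:sign}

Let $G(s,w,\alpha)=f(w-s,v(s,\alpha))$. By the maximum theorem, the set of optima is upper hemicontinuous. At an interior optimum where $v$ is twice differentiable, $G_s=f_v(v_s-M)=0$, and the second-order Taylor coefficients of $G$ include
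\begin{equation}\label{eq:G}
G_{sw}=\frac{f_c}{\chi c},\quad
G_{s\alpha}=f_c\left(\frac{v_{s\alpha}}{v_s}-\frac{v_\alpha}{\psi v}\right),\quad
G_{ss}=f_c\left(\frac{v_{ss}}{v_s}-\frac{v_s}{\psi v}-\frac1{\chi c}\right).
\end{equation}

\begin{lem}\label{lem:mono}
Fix $\alpha$. If $s$ is optimal at $w$ and $s'$ is optimal at $w'>w$, then $s\le s'$. Hence the optimum is unique for all but countably many $w$.
\end{lem}
\begin{proof}
Suppose that $s'<s$. For $y>0$, define
\[
D(y)=f(y,v(s,\alpha))-f(y+s-s',v(s',\alpha)).
\]
Optimality gives $D(w-s)\ge0\ge D(w'-s)$. Along an indifference curve, the derivative of $f_c$ with respect to $c$ is $f_{cc}-Mf_{cv}=f_vM_c<0$. So $D'>0$ at every zero of $D$, and $D(w-s)\ge0$ implies $D(w'-s)>0$. This is a contradiction. The open intervals between the smallest and largest optima at different $w$ are therefore disjoint, and only countably many are nonempty.
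\end{proof}

\begin{lem}\label{lem:point}
Suppose that the optimum at $(w,\alpha)$ is unique and interior and that $v$ is twice differentiable there. If $v_{ss}\le0$, or if $s(\cdot,\alpha)$ has a finite derivative at $w$, then $c$ is differentiable at $(w,\alpha)$, $c_w<1$, and \eqref{eq:main} holds.
\end{lem}
\begin{proof}
We first show that $G_{ss}<0$. If $v_{ss}\le0$, this follows from \eqref{eq:G}. Otherwise, optimality gives $G_{ss}\le0$; suppose that $G_{ss}=0$. For small $\xi>0$, the optimum at $w+\xi$ is $s+\delta$ with $\delta=O(\xi)$. Then
\[
G(s+\delta+\xi,w+\xi,\alpha)-G(s+\delta,w+\xi,\alpha)=G_{sw}\xi^2+o(\xi^2)>0,
\]
which contradicts optimality.

Now perturb $y=(w,\alpha)$ by a vector $\xi$, and let $s+\delta$ be optimal at $y+\xi$. Uniqueness gives $\delta\to0$ as $\xi\to0$. Put $\delta^*=-G_{sy}\cdot\xi/G_{ss}$. Then
\[
0\le G(s+\delta,y+\xi)-G(s+\delta^*,y+\xi)=\tfrac12G_{ss}(\delta-\delta^*)^2+o(\delta^2+|\xi|^2).
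\]
Since $\delta^2\le2(\delta-\delta^*)^2+O(|\xi|^2)$, we obtain $\delta=\delta^*+o(|\xi|)$. Thus $s_w=-G_{sw}/G_{ss}>0$ and $s_\alpha=s_wG_{s\alpha}/G_{sw}$. Substituting \eqref{eq:G} gives \eqref{eq:main}.
\end{proof}

\paragraph{Part (1).} Suppose that $\varepsilon\psi>1$. Then $G_{s\alpha}>0$ on a rectangle around $(s,\alpha)$, and this rectangle contains all optima for $\alpha'$ near $\alpha$. Let $\alpha'>\alpha$ and suppress $w$. For $s'<s$ in the rectangle,
\[
G(s,\alpha')-G(s',\alpha')>G(s,\alpha)-G(s',\alpha)\ge0.
\]
Also $G_s(s,\alpha')>G_s(s,\alpha)=0$. So every optimum at $\alpha'$ exceeds $s$. The other cases are symmetric.

\paragraph{Part (2).} The largest and smallest optima are semicontinuous, hence Borel. They are monotone in $w$, so their Dini derivatives in $w$ are Borel as well. By Lemma \ref{lem:mono}, Lebesgue's differentiation theorem, and Fubini's theorem, at almost every $(w,\alpha)$ the optimum is unique and $s_w\in[0,\infty)$ exists.

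Let $N$ be a Borel null set containing all $(s,\alpha)$ at which $s=0$ or $v$ is not twice differentiable. For almost every $\alpha$, the section $N_\alpha$ is null. Fix such an $\alpha$. For an interval $I$, the set $\{w:s(w,\alpha)\in I\}$ is an interval, and by monotonicity the integral of $s_w$ over it is at most the length of $I$. Covering $N_\alpha$ by intervals of arbitrarily small total length gives
\[
\int_{\{w:\,s(w,\alpha)\in N_\alpha\}}s_w\,dw=0.
\]
(This step is the monotone case of a lemma of \citealp{SV}.) So at almost every point with $s_w>0$, the optimum lies outside $N$, and Lemma \ref{lem:point} applies.

\paragraph{Part (3).} Alexandrov's theorem states that a convex function is twice differentiable almost everywhere \citep[Section 6.4]{EG}. The same is then true of $v$. Semiconvexity also makes $v$ locally Lipschitz, with one-sided derivatives $v_s^-\le v_s^+$. At an interior optimum $v_s^+\le M\le v_s^-$, so $v_s$ exists and equals $M$.

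Suppose that $s_w=0$ at an interior optimum. For small $\xi>0$, the optimum at $w+\xi$ is $s+\delta$ with $0\le\delta=o(\xi)$. Between the two optima, $M$ changes by $M_c\xi+o(\xi)$, where $M_c<0$. By semiconvexity, $v_s$ changes by at least $-K\delta=o(\xi)$ for some constant $K$. This contradicts $v_s=M$ at both optima.

\paragraph{Part (4).} By concavity and normality, $v_s-M(w-s,v(s,\alpha))$ is strictly decreasing in $s$. The optimum is therefore unique, and Lemma \ref{lem:point} applies. \qed

\subsection{Proof of Proposition \ref{prop:discrete}}\label{app:discrete}

By Lemma \ref{lem:mono}, we may assume that the optimum is unique at both parameter values. Suppress $\alpha$, and let $s'$ be optimal at $w'$ near $w$. Then
\[
G(s,w')-G(s,w)\le V(w')-V(w)\le G(s',w')-G(s',w).
\]
Since $s'\to s$ as $w'\to w$, we get $V_w=f_c$. With $x=v/c$, homogeneity gives $V/c=f(1,x)$ and $V_w=f_c(1,x)$. The ratio of the derivatives of $\log f(1,x)$ and $\log f_c(1,x)$ is $f_cf_v/(ff_{cv})=\psi$. Cauchy's mean value theorem gives $\Delta\log(V/c)=\bar\psi\,\Delta\log V_w$. \qed

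\subsection{Proofs of Theorem \ref{thm:bounds} and Corollary \ref{cor:trans}}\label{app:bounds}

Let $b=1-a$. Let $m^b_\lambda(x,y)$ be the power mean of order $b$ with weights $\lambda$ and $1-\lambda$, applied coordinatewise to positive vectors. Call a positive function $g$ \emph{$b$-convex} if
\[
g(m^b_\lambda(x,y))\le m^b_\lambda(g(x),g(y))\qquad\text{for all }x,y\text{ and }\lambda\in(0,1).
\]
Equivalently, $g$ is convex after its arguments and its value are transformed by $\tau_b(x)=x^b/b$, where $\tau_0=\log$. Positive constants and the maps $x\mapsto kx$ with $k>0$ are $b$-convex. So are finite-valued suprema of $b$-convex functions, and increasing $b$-convex functions of $b$-convex functions. For $b=0$, closure properties of this kind go back to \citet{Kingman}. The next lemma is a form of Minkowski's inequality.

\begin{lem}\label{lem:mean}
A weighted power mean $P$ of order $q\ge b$ is $b$-convex.
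\end{lem}
\begin{proof}
Let $A=P(x)$, $B=P(y)$, $C=m^b_\lambda(A,B)$, and $\mu=\lambda(A/C)^b\in(0,1)$. Power means increase with their order, so
\[
m^b_\lambda(x,y)/C=m^b_\mu(x/A,y/B)\le m^q_\mu(x/A,y/B).
\]
Applying $P$ to the right side gives $m^q_\mu(P(x/A),P(y/B))=1$. Hence $P(m^b_\lambda(x,y))\le C$.
\end{proof}

\paragraph{The bounds.} The function $V_T$ is $b$-convex. Suppose that $V_{t+1}$ is $b$-convex at each node. The map $s\mapsto Rs+Y$ is $b$-convex, by Lemma \ref{lem:mean} with $q=1$ when $Y>0$. The certainty equivalent has order $1-\gamma_t\ge b$. Composing and taking the supremum over portfolios shows that $v_t$ is $b$-convex. For $t\ge1$, the aggregator has order $1-1/\psi_t\ge b$, so
\[
V_t(w)=\sup_{0<\kappa<1}f_t\bigl(\kappa w,v_t((1-\kappa)w)\bigr)
\]
is $b$-convex. By induction, $\bar v$ is $b$-convex.

It follows that $v$ is twice differentiable almost everywhere, and $v_s>0$ there because $\bar v$ is strictly increasing. The derivative of $\tau_b(v)$ with respect to $\tau_b(s)$ is $v^{-a}v_ss^a$. In the notation of \eqref{eq:eps}, the second derivative has the sign of $a-a\eta-r$. Hence
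\[
r\le a(1-\eta).
\]
Since $1/\eta=1+h$, substituting into \eqref{eq:eps} gives \eqref{eq:lower}.

Multiplying saving and all incomes by $\lambda\ge1$ multiplies the continuation value by $\lambda$. So $\bar v(\lambda s)\le\lambda\bar v(s)$, which gives $\eta\le1$ and $h\ge0$. In a convex problem, the feasible pairs of saving and payoff form a convex cone, and all aggregators and certainty equivalents are concave and increasing. By induction $\bar v$ is concave. Hence $r\ge0$ and $\varepsilon\le1+h$.

\paragraph{Sharpness.} Fix $\eta\in(0,1)$. We must attain every $r\in(0,a(1-\eta))$. Set $R_1=1$ and $s=1$. In both constructions below, $v$ is concave, and smooth near $s=1$. So $s=1$ is the unique optimum when $w$ is chosen to satisfy the first-order condition.

If $a=\gamma$, take $T=1$ and two states with $Y_j=1/z_j-1$, where $0<z_1<\eta<z_2<1$. Choose the probabilities so that $\E_\pi z=\eta$. Then $\Var_\pi z=(\eta-z_1)(z_2-\eta)$, which takes every value in $(0,\eta(1-\eta))$ as $z_1$ and $z_2$ vary. By Appendix \ref{app:two}, $r=\gamma\Var_\pi z/\eta$.

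If $a=1/\psi$, take $T=2$ and no risk. Set $z=\eta+\psi r\in(\eta,1)$ and $\beta=1-\eta/z$. Let $Y_1=1/z-1$, $Y_2=1/z$, and $R_2<(1-\beta)/\beta$. The date-1 borrowing constraint binds strictly, so $v=f(s+Y_1,Y_2)$ near $s=1$. At $s=1$ its elasticity is $z(1-\beta)=\eta$, and $-sv_{ss}/v_s=z\beta/\psi=r$. \qed

\paragraph{Proof of Corollary \ref{cor:trans}.} Part (1) combines Theorems \ref{thm:sign} and \ref{thm:bounds}. If $a>1$, then $1+(1-a)h<1/\psi<1+h$ for large $h$, which gives necessity in part (2). If $a\le1$, the induction above applies with $b=0$, so $\log\bar v(e^y)$ is convex in $y$. Since $\rho\ge0$, so is $\tau_\rho(\bar v(e^y))$. The agent maximizes
\[
(1-\beta)\tau_\rho(w-s)+\beta\tau_\rho(\bar v(e^\alpha s)),
\]
which therefore has increasing differences in $(s,\alpha)$. Its largest maximizer is nondecreasing in $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:char}}\label{app:char}

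Define $F(c,x)=\phi(f(c,\phi^{-1}(x)))$ and $B=\partial_x\log(F_x/F_c)$. Then $F_c,F_x>0$, $F_{cc}\le0$, and $F(c,\phi(c))=\phi(c)$. With $x=\phi(v)$, differentiation gives
\[
B=\frac{\gamma(v)-1/\psi}{v\phi'(v)},\qquad \frac{F_{xx}}{F_x}=B+\frac{F_{cx}}{F_c}.
\]
It also shows that the three inequalities in \eqref{eq:cond} are, respectively,
\begin{equation}\label{eq:F}
B\ge0,\qquad F_{cx}\ge0,\qquad F_c+cF_{cc}\ge0.
\end{equation}
At each node, $J=\phi(V)$ satisfies
\[
J(w)=\max_{0\le s\le w}F(w-s,X(s)),\qquad X(s)=\E[J_+(Rs+Y)],
\]
where $J_+$ is next period's function. Incomes are positive and $M\to\infty$ as $c\to0$. By backward induction, value functions are therefore locally Lipschitz and optimal consumption is positive.

\paragraph{Sufficiency.} Assume \eqref{eq:F}. Then $F_{xx}\ge0$, so both $cF_c$ and $F_x$ are nondecreasing in each argument. Consider two return processes $R^0\le R^1$. We prove by backward induction that, at every node,
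\begin{equation}\tag{H}
J^0\text{ and }J^1\text{ are convex in }\log w,\text{ and }J^1-J^0\text{ is nonnegative and nondecreasing.}
\end{equation}
At date $T$, both functions equal $\phi$. Differentiating $F(c,\phi(c))=\phi(c)$ gives $F_x<1$ and $c\phi'(c)=cF_c/(1-F_x)$ at $(c,\phi(c))$. This expression is nondecreasing in $c$, so (H) holds. Now assume (H) at all successors of a node.

\emph{Step 1: continuation values.} For fixed $Y$, the function $K^i(y)=J_+^i(e^y+Y)$ is increasing and convex, because $\log(e^y+Y)$ is convex. So $X^i$ is convex in $\log s$. Moreover,
\[
X^1(s)-X^0(s)=\E\bigl[(J_+^1-J_+^0)(R^1s+Y)\bigr]+\E\bigl[K^0(\log R^1s)-K^0(\log R^0s)\bigr].
\]
Both terms are nonnegative and nondecreasing in $s$. By continuity, so is $X^1-X^0$ on $[0,\infty)$.

\emph{Step 2: saving.} Let $s^i$ be the largest optimal saving and $c^i=w-s^i$. Suppose that $s^1<s^0$, and put $d=X^0(s^0)-X^0(s^1)>0$. Consider indifference curves of $F$ over $[c^0,c^1]$. Since $s^0$ is optimal under $R^0$, the curve through $(c^1,X^0(s^1))$ has height at most $X^0(s^0)$ at $c^0$. So it falls by at most $d$.

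The curve through $(c^0,X^1(s^0))$ lies weakly above it. Since $B\ge0$, this second curve is weakly flatter, and it also falls by at most $d$. Step 1 gives $X^1(s^0)-X^1(s^1)\ge d$. Therefore
\[
F(c^0,X^1(s^0))\ge F(c^1,X^1(s^1)).
\]
So $s^0$ is optimal under $R^1$, contrary to the choice of $s^1$. Hence $s^1\ge s^0$.

\emph{Step 3: convexity.} Fix $\kappa\in(0,1)$ and let $\zeta(y)=X^i((1-\kappa)e^y)$, which is increasing and convex. The right derivative of $y\mapsto F(\kappa e^y,\zeta(y))$ is $cF_c+F_x\zeta'$, and it is nondecreasing in $y$. Taking the supremum over $\kappa$ shows that $J^i$ is convex in $\log w$.

\emph{Step 4: differences.} Clearly $J^1\ge J^0$. Wherever $J^i$ is differentiable, its derivative is $F_c(c^i,X^i(s^i))$. By Steps 1 and 2, $c^1\le c^0$ and $X^1(s^1)\ge X^0(s^0)$. Since $F_{cc}\le0\le F_{cx}$, we get $(J^1)'\ge(J^0)'$ almost everywhere. Both functions are locally Lipschitz, so (H) holds. Step 2 at date $0$ gives return-monotonicity.

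\paragraph{A family of test problems.} Fix $c,u,c',u',R'>0$, and write $x=\phi(u)$ and $x'=\phi(u')$. Define $R$ by $Rf_c(u,u)=M(c,u)$. Choose $z\in(0,1)$ such that $s=zc'/R'$ satisfies $Rs<u$, and set $w=c+s$.

Take $T=3$, with two branches and no risk after date $1$. The main branch has probability $1-p$, date-1 return $R$, and date-1 income $u-Rs$. The rare branch has probability $p$, date-1 return $R'$, and date-1 income $c'-R's$. In the main branch, set
\[
R_3=M(u,u),\qquad Y_3=u/2,\qquad Y_2=u+u/(2R_3).
\]
An agent with wealth $Y_2$ at date $2$ then saves a positive amount, consumes $u$ at dates $2$ and $3$, and obtains the value $u$. Do the same in the rare branch with $u'$. A small increase in $R_3$ or $Y_3$ in the rare branch raises $x'$ strictly and continuously.

Let $\bar w$ bound date-1 wealth. Let $L$ bound the slopes of the date-2 value functions on $[Y_2,Y_2+\bar w]$. Choose both bounds uniformly over small increases in $R'$, $R_3$, and $Y_3$. Take $R_2\le1$ so small that $R_2L<M(\bar w,\min\{u,u'\})$. By normality the agent never saves at date $1$. Hence, for date-0 saving $\tilde s\in[0,w]$,
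\[
X(\tilde s)=(1-p)F\bigl(u+R(\tilde s-s),x\bigr)+pF\bigl(c'+R'(\tilde s-s),x'\bigr).
\]

At $p=0$, the continuation value is $f(u+R(\tilde s-s),u)$. It is concave, and at $\tilde s=s$ it has value $u$ and slope $M(c,u)$. So $s$ is the unique optimum and $G_{ss}<0$. By the maximum theorem and continuity of $G_{ss}$, for small $p>0$ the optimum is unique and interior, and it tends to $s$ as $p\to0$.

By Theorem \ref{thm:sign}(1), a small increase in a parameter $\alpha$ moves saving strictly in the direction of
\[
\frac{v_{s\alpha}}{v_s}-\frac{v_\alpha}{\psi v}=\frac{X_{s\alpha}}{X_s}+BX_\alpha,
\]
provided that this is nonzero. Divide by $p$, let $p\to0$, and put $k=RF_c(u,x)>0$. For $\alpha=x'$, and for $\alpha=\log R'$ with incomes held fixed, the limits are respectively
\begin{align*}
\Lambda_1&=\frac{R'}{k}F_{cx}(c',x')+B(c,x)F_x(c',x'),\\
\Lambda_2&=\frac{R'}{k}\bigl[F_c(c',x')+zc'F_{cc}(c',x')\bigr]+B(c,x)\,zc'F_c(c',x').
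\end{align*}

\paragraph{Necessity.} If $B(c,x)<0$ at some point, take $R'$ small. If $F_{cx}(c',x')<0$ at some point, take $R'$ large. In either case $\Lambda_1<0$, and $z$ can be chosen small enough that $Rs<u$. For small $p$, raising $R_3$ in the rare branch then raises consumption.

If $F_c+c'F_{cc}<0$ at some $(c',x')$, take $z$ close to one and then $R'$ large. Then $Rs<u$ and $\Lambda_2<0$, so raising $R'$ raises consumption. This completes part (1).

\paragraph{Parts (2) and (3).} Let $f$ be concave. Since $f(c,c)=c$, its Hessian $H$ at a diagonal point satisfies $(1,1)H(1,1)^\top=0$. As $H$ is negative semidefinite, $H(1,1)^\top=0$. So $F_x(c,\phi(c))=f_v(c,c)$ is a constant $\beta\in(0,1)$.

Suppose that $B\ge0$ and $F_{cx}\ge0$ everywhere, or that $B\le0$ and $F_{cx}\le0$ everywhere. Then $F_x$ is monotone in both arguments, in the same direction. So $F_x(c,\phi(v))$ lies between its values at the diagonal points indexed by $\min\{c,v\}$ and $\max\{c,v\}$. Both equal $\beta$. Thus $F_x\equiv\beta$ and
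\[
F(c,x)=(1-\beta)\phi(c)+\beta x.
\]
For this $F$, \eqref{eq:F} reduces to $\gamma(\cdot)\le1$. Together with part (1), this proves part (2).

If preferences are not discounted expected utility, both sign patterns fail. So one of $B$ and $F_{cx}$ is negative somewhere, and one of them is positive somewhere. Taking $R'$ small or large as above gives test problems with $\Lambda_1<0$ and with $\Lambda_1>0$. Raising $R_3$ or $Y_3$ in the rare branch proves part (3). \qed

\subsection{Proof of Proposition \ref{prop:perm}}\label{app:perm}

At date $1$ the agent enters one of two equally likely deterministic branches, $A$ and $B$. Date-1 income in branch $j$ is $c_j-1/2$, where $\{c_A,c_B\}=\{1,2\}$. We evaluate everything at $s=1/2$ and $R=1$, so date-1 wealth is $c_j$.

In branch $B$, income is $3$ at every date from $2$ on. In branch $A$, the agent receives a lump sum at date $2$ and nothing afterward. Her date-2 value in branch $A$ is $g(R)$ times wealth. The standard solution of this deterministic problem has consumption growth $(\beta R)^\psi$ and
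\[
\frac{d\log g}{d\log R}=\frac{\beta^\psi R^{\psi-1}}{1-\beta^\psi R^{\psi-1}}.
\]
Set the lump sum to $3/g(1)$, so that the date-2 value is $3$ in both branches.

Date-2 consumption is at least $3$ in both branches, because in $A$ it is the largest term of a declining stream whose value is $3$. Since $c_j<3$ and $\beta R<1$, the borrowing constraint binds strictly at date $1$, and at every later date in branch $B$. Near $(s,R)=(1/2,1)$, the date-1 values are therefore
\[
V_A=f\bigl(Rs+c_A-\tfrac12,\,3g(R)/g(1)\bigr),\qquad V_B=f\bigl(Rs+c_B-\tfrac12,\,3\bigr).
\]
Writing $\tilde c_j=Rs+c_j-1/2$, we have
\[
v^{-1/\psi}v_s=(1-\beta)R\,v^{\gamma-1/\psi}\,\E\bigl[V_j^{1/\psi-\gamma}\tilde c_j^{-1/\psi}\bigr].
\]
Define probabilities $P_j\propto V_j^{1-\gamma}$ and $Q_j\propto V_j^{1/\psi-\gamma}c_j^{-1/\psi}$. Let $\alpha=\log R$ and $D_j=\partial_\alpha\log V_j$. Differentiating the logarithm of the last display gives
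\[
\frac{v_\alpha}{v}\left(\varepsilon-\frac1\psi\right)=1-\frac1\psi\sum_j\frac{Q_j}{2c_j}+\left(\frac1\psi-\gamma\right)(Q_A-P_A)(D_A-D_B).
\]

Let $\beta\to1$. Then $V_j\to3$, $P_A\to1/2$, and $Q_A\to c_A^{-1/\psi}/(c_A^{-1/\psi}+c_B^{-1/\psi})$. Also $D_B\in[0,1]$, while
\[
D_A\ge\beta(3/V_A)^\rho\frac{\beta^\psi}{1-\beta^\psi}\to\infty.
\]
Take $c_A=1$ if $\gamma>1/\psi$ and $c_A=2$ if $\gamma<1/\psi$. The last term then tends to $-\infty$, so $\varepsilon\psi<1$ for $\beta$ near one. Since $v$ is concave in $s$, we can choose $w$ so that $s=1/2$ is the unique optimum. Theorem \ref{thm:sign}(1) completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:id}}\label{app:id}

Substitute $v_\alpha=sv_s$ and $v_{s\alpha}=v_s+sv_{ss}$ into \eqref{eq:G}. This gives $G_{s\alpha}=(\chi c+s)G_{sw}+sG_{ss}$. Dividing by $G_{ss}$ yields
\[
c_\alpha=s-(\chi c+s)(1-c_w)=sc_w-\chi c(1-c_w).
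\]
Solving for $\chi$ gives the result. \qed

\section{Sufficient Conditions for Semiconvexity}\label{app:semi}

Consider the dynamic model of FST on a finite event tree. It has terminal utility $u_T$, aggregators $f_t$, certainty equivalents $\mathcal M_t$, and next-period wealth $W_{t+1}(s,\theta)\ge0$. All of these may depend on the node and on $\alpha$.

\begin{lem}\label{lem:semi}
Suppose that:
\begin{enumerate}
\item the portfolio sets are compact metric spaces that do not depend on $\alpha$;
\item $u_T$, $f_t$, and $\mathcal M_t$ are continuous, nondecreasing in their arguments, and $C^2$ jointly with $\alpha$ where their arguments are positive;
\item $W_{t+1}$ and its derivatives in $(s,\alpha)$ up to order two are jointly continuous in $(s,\alpha,\theta)$ for $s\ge0$; and
\item under every optimal plan starting from positive saving, consumption, utility, and continuation value are positive at every later node.
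\end{enumerate}
Then every continuation value $v_t$ is locally semiconvex.
\end{lem}
\begin{proof}
A plan specifies a portfolio at the current node, and a portfolio and a consumption share in $[0,1]$ at every later nonterminal node. Plans form a compact metric space. The certainty equivalent $U(s,\alpha,p)$ delivered by plan $p$ is continuous, and $v_t=\max_pU$.

Fix $(s_0,\alpha_0)$ with $s_0>0$. The optimal plans there form a compact set. By condition (4), there are a compact neighborhood $\mathcal P$ of this set and a closed ball $O$ around $(s_0,\alpha_0)$ such that all arguments of $u_T$, the aggregators, and the certainty equivalents are positive on $O\times\mathcal P$. By the maximum theorem, we may shrink $O$ so that all optimal plans on $O$ lie in $\mathcal P$.

By the chain rule, the Hessian of $U$ in $(s,\alpha)$ is continuous on $O\times\mathcal P$, so its norm is bounded by some $K$. On $O$, the function $v_t+K(s^2+\alpha^2)/2$ is then a maximum of convex functions, and hence convex.
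\end{proof}

\end{document}
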